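# Asymptotic Form of Gopakumar–Vafa Invariants from Instanton Counting, Uniformly in the Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large fiber degree behavior of the Gopakumar–Vafa invariants of the $A_n$-fibrations over $\mathbf P^1$, at fixed base degree. At fixed genus we prove the inverse Laplace transform formula proposed by Konishi and Sakai, and we find exactly where its leading term is nonzero. In generic directions we compute the maximal genus $G$ and prove a corrected formula whose relative error is $O(1/G)$ uniformly for $0\le g\le G$. The uncorrected formula is valid in these directions if and only if $g=o(G^{2/3})$.

## 1 Introduction

Pure $\mathcal N=2$ $SU(n+1)$ gauge theory is engineered by a toric Calabi–Yau threefold fibered over $\mathbf P^1$ in resolved $A_n$ singularities [KKV]. In the field theory limit the topological string amplitude becomes Nekrasov's partition function [N, IK]. The limit retains only the curves of large fiber degree, so instanton counting should govern the growth of their Gopakumar–Vafa invariants.

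Konishi and Sakai [KS] turned this expectation into a formula. They proposed that the invariant of genus $g$, base degree $k$ and fiber degrees $d_1,\dots,d_n$ is asymptotic, for $d_i\gg k(g+1)$, to the inverse Laplace transform of the $k$-instanton free energy of genus $g$. Their argument replaces a sum by an integral without an error estimate, and it does not show that the transform is nonzero.

In this article we obtain three results for every $n$ and every fixed $k$.

1. At fixed genus the formula holds with an error of lower degree. The transform has a definite sign, and we determine where it vanishes.
2. For $k\ge2$ and generic large fiber degrees we find the maximal genus, together with one asymptotic formula that covers all genera up to it.
3. The proposed range of validity is too large. The formula of [KS] fails once $g$ has the order of the $2/3$ power of the fiber degree.

The genus zero formula for $SU(2)$ goes back to [KKV, KN], and Konishi [K1] extended the argument of [KS] to $SU(2)$ with matter. Near the maximal genus, exact formulas for local $\mathbf P^2$ were obtained from the topological vertex by Guo and Zhou [GZ]; see also [WY]. The joint dependence on genus and degree has been explored numerically in [CSV, AKP]. We know of no earlier asymptotic formula for the $A_n$-fibrations that is uniform in the genus.

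Sections 2–4 set up the instanton sum, the curve classes and the string amplitude. Section 5 contains the results and their proofs, and section 6 gives examples. Two elementary estimates are proved in the appendices.

## 2 Nekrasov's Partition Function

Put $N=n+1$ and $[x]=q^{x/2}-q^{-x/2}$. A *configuration* is an $N$-tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^N)$, with $|\lambda|$ boxes in total. Its *support* is $I(\lambda)=\{i:\lambda^i\neq\emptyset\}$. Let $A_i$ and $B_i$ be the lengths of the first row and the first column of $\lambda^i$. A box has hook length $h(\square)$ and content $c(\square)$, its column index minus its row index.

For $i<j$, the Nekrasov factor of $(\lambda^i,\lambda^j)$ is a product over a multiset $S_{ij}$ of $|\lambda^i|+|\lambda^j|$ integers. This multiset has the character [IK, NY]

$$\sum_{s\in S_{ij}}q^s=\sum_{\square\in\lambda^i}q^{c(\square)}+\sum_{\square'\in\lambda^j}q^{-c(\square')}+[1]^2\sum_{\square\in\lambda^i,\ \square'\in\lambda^j}q^{c(\square)-c(\square')}.\tag{1}$$

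If $S_{ij}$ is nonempty, its largest element is therefore $A_i+B_j-1$, with multiplicity one. Transposing all the partitions changes $S_{ij}$ into $-S_{ij}$.

Let $\alpha_{ij}\in\mathbf Z^n$ have entries $1$ in positions $i,\dots,j-1$ and $0$ elsewhere. We form a graph on $\{1,\dots,N\}$ as follows. For each $s\in S_{ij}$ draw two edges $e:i\to j$, with $s_e=s$ and $\alpha_e=\alpha_{ij}$. The edge set $E(\lambda)$ has $2n|\lambda|$ elements. A *flow of degree* $\mathbf d$ is a vector $x\in\mathbf R_{\ge0}^{E(\lambda)}$ with $\sum x_e\alpha_e=\mathbf d$.

With $a=(a_1-a_2,\dots,a_n-a_{n+1})$ and $z=(-1)^N\Lambda^{2N}$, Nekrasov's partition function is

$$\mathcal Z_{\rm Nek}=\sum_\lambda\frac{z^{|\lambda|}}{\prod_\square(\hbar\,h(\square))^2}\prod_{e\in E(\lambda)}\frac1{a\cdot\alpha_e-\hbar s_e}.\tag{2}$$

It is even in $\hbar$. We define continuous functions $\rho^g_k$ on $\mathbf R^n_{\ge 0}$ by

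$$\log\mathcal Z_{\rm Nek}=\sum_{k\ge1,\ g\ge0}z^k\hbar^{2g-2}\int\rho^g_k(\mathbf d)\,e^{-a\cdot\mathbf d}\,d\mathbf d .\tag{3}$$

Their existence is shown in section 5. They are homogeneous of degree $D=2Nk+2g-2-n$.

## 3 $A_n$-fibration over $\mathbf P^1$

We consider the threefolds $X^m_{A_n}$ of [KS], with $-n+1\le m\le2$. A curve class is written $k[C_B]+\sum d_i[C_i]$, where $C_B$ is the base and the $C_i$ are the exceptional curves of the fiber. Put

$$L=\max_i d_i,\qquad d_0=d_N=0,\qquad \nu_j=d_j-d_{j-1}\quad(1\le j\le N).$$

For a flow of degree $\mathbf d$, the number $\nu_j$ is the net outflow at $j$. The number $d_j$ is the total flow passing from $\{1,\dots,j\}$ to its complement.

Let $\sigma_l=m-2+2l$ and $x_\pm=\max(\pm x,0)$. The $N$ torus invariant sections have base degree one and fiber degrees $\mathbf b_1,\dots,\mathbf b_N$, where

$$(\mathbf b_i)_l=(\sigma_l)_+\quad(l<i),\qquad (\mathbf b_i)_l=(\sigma_l)_-\quad(l\ge i).$$

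For nonempty $I\subset\{1,\dots,N\}$, let $\mathcal C_I$ be the cone spanned by the $\alpha_{ij}$ with $i\in I$ or $j\in I$. The entries of $\mathbf b_i$ increase for $l<i$ and decrease for $l\ge i$, so $\mathbf b_i\in\mathcal C_{\{i\}}$. Set

$$\mathcal K_k=\bigcup_{|I|\le k}\mathcal C_I,\qquad \Omega_k=\bigcup_{|I|\le k}\operatorname{int}\mathcal C_I .$$

We call a nonzero $\mathbf d\in\mathbf R_{\ge0}^n$ *$\epsilon$-generic* if $|\mathbf v\cdot\mathbf d|\ge\epsilon L$ for every nonzero $\mathbf v\in\mathbf Z^n$ with all $|v_i|\le k$. This removes a neighborhood of finitely many hyperplanes.

Let $\mathbf d$ be $\epsilon$-generic. An index $p$ is a *peak* if $\nu_p>0>\nu_{p+1}$. A *marking* assigns integers $k_p\ge0$, with sum $k$, to the peaks. Calling $p$ marked when $k_p>0$, we require that

* the first and the last peak are marked;
* $\sum_{p<l\le p'}(\nu_l)_-\le d_p$ for consecutive marked peaks $p<p'$.

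We shall see that a marking exists exactly when $\mathbf d\in\mathcal K_k$. By genericity, a unique marking then maximizes $\sum k_pd_p$. For this *optimal* marking put

$$\kappa_j=\sum_{p\ge j}k_p-\begin{cases}1&(\nu_j>0)\\0&(\nu_j<0),\end{cases}\qquad \gamma(\mathbf d')=\sum_{j=1}^N\kappa_j(d'_j-d'_{j-1}),\qquad\gamma=\gamma(\mathbf d),\tag{4}$$

$$G=\gamma+1-k-\sum_p\Big(k_p\,\gamma(\mathbf b_p)+\sigma_p\binom{k_p}2\Big).\tag{5}$$

Since the extreme peaks are marked, $0\le\kappa_j\le k-1$. Also $\kappa_1=k-1$ and $\kappa_N=0$.

Finally, let $\Delta$ be the multiset consisting of two copies of

$$\{k\}\ \sqcup\ \bigsqcup_{j=1}^N\big(\{1,\dots,\kappa_j\}\sqcup\{1,\dots,k-1-\kappa_j\}\big).$$

It has $P=2N(k-1)+2$ elements. Put

$$\Theta(w)=\prod_{\delta\in\Delta}\frac{\delta}{1+w+\dots+w^{\delta-1}}.\tag{6}$$

## 4 Topological String Amplitudes

Write $Q^{\mathbf d}=\prod q_i^{d_i}$ and $z=(-1)^mq_B$. After division by its base degree zero part, the topological vertex amplitude is [IK, Z]

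$$Z=\sum_\lambda z^{|\lambda|}\frac{q^{f(\lambda)}Q^{\mathbf b(\lambda)}}{\prod_\square[h(\square)]^2}\prod_{e\in E(\lambda)}\frac1{1-q^{s_e}Q^{\alpha_e}},\tag{7}$$

where

$$\mathbf b(\lambda)=\sum_i|\lambda^i|\,\mathbf b_i,\qquad f(\lambda)=\sum_i(1-\sigma_i)\sum_{\square\in\lambda^i}c(\square).$$

This is $Z_{d_B\ge1}$ of [KS, §4] with all partitions transposed. That the vertex computes Gromov–Witten invariants is proved in [LLLZ, MOOP]. The Gopakumar–Vafa invariants are defined by

$$\log Z=\sum_{k,\mathbf d,g}\ \sum_{l\ge1}\frac{n^g_{k,\mathbf d}}l\,(-1)^{g-1}[l]^{2g-2}\,(q_B^kQ^{\mathbf d})^l.\tag{8}$$

They are integers, and for each class they vanish when $g$ is large [K2]. In our notation the asymptotic form proposed in [KS] is

$$r^{(g)}_k(\mathbf d)=(-1)^{mk+g-1}\rho^g_k(\mathbf d).$$

## 5 Asymptotic Form of the Gopakumar–Vafa Invariants

We begin with the statements. The integers $n,m,k$ are fixed throughout.

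**Theorem 1.** *Fix $g\ge0$.*

*(a) Uniformly for $\mathbf d\in\mathbf Z^n_{\ge0}$,*

$$n^g_{k,\mathbf d}=r^{(g)}_k(\mathbf d)+O\big((1+L)^{D-1}\big).$$

*Moreover, $n^g_{k,\mathbf d}=0$ for $\mathbf d\notin\mathcal K_k$.*

*(b) We have $\rho^g_k\ge0$. If $k\ge2$ or $g=0$, then $\rho_k^g(\mathbf d)>0$ if and only if $\mathbf d\in\Omega_k$.*

**Theorem 2.** *Let $k\ge2$ and $\epsilon>0$. Let $\mathbf d\in\mathcal K_k\cap\mathbf Z^n$ be $\epsilon$-generic, with $L$ sufficiently large. Then $G\asymp L$, and $n^g_{k,\mathbf d}=0$ for $g>G$. For $0\le g\le G$,*

$$n^g_{k,\mathbf d}=r^{(g)}_k(\mathbf d)\ \frac{(G+g+P-3)!}{(G-g)!\ \gamma^{\,2g+P-3}}\ \Theta\Big(\frac{G-g}{G+g}\Big)\Big(1+O\big(L^{-1}\big)\Big).\tag{9}$$

*The implied constants depend only on $n,m,k,\epsilon$. In particular, all these $G+1$ invariants are nonzero.*

**Corollary 3.** *In the setting of Theorem 2, let $L\to\infty$ and $g/G^{2/3}\to t\in[0,\infty]$. Then*

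$$n^g_{k,\mathbf d}\big/r^{(g)}_k(\mathbf d)\longrightarrow e^{-t^3/3}.$$

We add some remarks.

1. For $k=1$ and $g\ge1$, both $n^g_{1,\mathbf d}$ and $r_1^{(g)}$ vanish, as (2) and (7) show.

2. The set $\mathcal K_k$ is the whole orthant exactly when $k\ge\lfloor N/2\rfloor$. Indeed, $\mathcal C_{\{2,4,\dots\}}$ is the orthant, while $(1,0,1,0,\dots)\in\mathcal C_I$ forces $I$ to meet each of $\{1,2\},\{3,4\},\dots$. For $n\ge3$ and small $k$, the invariants thus vanish on an open cone.

3. The range $d_i\gg k(g+1)$ also fails when $k$ grows. For $n=1$, the form $r_k^{(0)}$ is the same nonzero multiple of $d^{4k-3}$ for $m=0$ and $m=2$. Deformation invariance [KM] identifies the invariant of degree $(k,d)$ for $m=0$ with that of degree $(k,d+k)$ for $m=2$. At $d=k^2$ the two predictions differ by a factor tending to $e^4$.

4. With fundamental matter [K1, eq. (21)], every box carries an extra factor $1-u_\alpha\cdot(\text{monomial in }q,Q)$ for each flavor $\alpha$. Extracting $\prod u_\alpha^{e_\alpha}$ replaces each term of (10) below by $\prod\binom k{e_\alpha}$ terms of the same shape. The estimate in Theorem 1(a) does not use the values of $f$ and $\mathbf b$. It therefore holds with the extra factor $\prod(-1)^{e_\alpha}\binom k{e_\alpha}$. Up to the sign convention for $q_B$, this proves the formula of [K1] at fixed $k$ and $g$.

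### 5.1 Proof of Theorem 1(a)

A *word* is a sequence $\tau=(\lambda_1,\dots,\lambda_R)$ of nonempty configurations. Let $E(\tau)$ be the disjoint union of their edge sets and $I(\tau)$ the union of their supports. Extend $f$ and $\mathbf b$ additively, and put $c_\tau=(-1)^{R-1}/R$. The coefficient of $z^kQ^{\mathbf d}$ in $\log Z$ is

$$F_{k,\mathbf d}(q)=\sum_\tau c_\tau\frac{q^{f(\tau)}}{\prod_\square[h(\square)]^2}\sum_xq^{s\cdot x}.\tag{10}$$

Here $\tau$ runs over words with $k$ boxes, and $x$ runs over integral flows of degree $\mathbf d-\mathbf b(\tau)$ on $E(\tau)$.

Write $\bar n^g=(-1)^{mk+g-1}n^g_{k,\mathbf d}$. Möbius inversion of (8) gives

$$\Pi(q):=\sum_g\bar n^g[1]^{2g-2}=F_{k,\mathbf d}(q)+\sum_{l\ge2,\ l\mid(k,\mathbf d)}\pm\frac{\mu(l)}lF_{k/l,\mathbf d/l}(q^l).\tag{11}$$

Since $\mathbf b(\tau)\in\mathcal C_{I(\tau)}$, there are no flows in any of these terms unless $\mathbf d\in\mathcal K_k$. This proves the vanishing.

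Now set $q=e^\hbar$. In the summand of (10), the coefficient of $\hbar^{2g-2}$ is a polynomial in $s\cdot x$ with leading term

$$\frac{(s\cdot x)^{2g-2+2k}}{(2g-2+2k)!\ \prod h(\square)^2}.$$

By Lemma A, the sum over $x$ equals the integral of this term over the real flows of degree $\mathbf d$, up to $O((1+L)^{D-1})$. The flow polytope has dimension $2nk-n$, so the integral has degree $D$.

On the other hand,

$$\prod_e(a\cdot\alpha_e-\hbar s_e)^{-1}=\int_{x\ge0}e^{\hbar\, s\cdot x}\,e^{-a\cdot\sum x_e\alpha_e}\,dx .$$

Expanding $\log\mathcal Z_{\rm Nek}$ in words, we see that the sum of the integrals above, with coefficients $c_\tau$, is exactly $\rho^g_k(\mathbf d)$.

The terms with $l\ge2$ in (11) have smaller degree. Finally, $\bar n^g$ is the coefficient of $\hbar^{2g-2}$ in $\Pi$ plus a fixed combination of the coefficients of lower order. These also have smaller degree. ∎

### 5.2 Proof of Theorem 1(b)

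The signs $c_\tau$ hide the positivity, so we expand the logarithm differently. We combine a cluster expansion, a device used for instanton sums in [NS], with the Toda equation.

*One partition.* For indeterminates $Y_j$ $(j\in\mathbf Z)$, let

$$\mathsf T=\sum_\mu z^{|\mu|}\prod_{\square\in\mu}\frac{Y_{c(\square)}}{h(\square)^2},$$

and let $\mathsf T^\pm$ be its images under $Y_j\mapsto Y_{j\pm1}$. This series is a specialization of a hypergeometric Toda tau function, and it satisfies [OS, O]

$$(z\partial_z)^2\log\mathsf T=zY_0\,\mathsf T^+\mathsf T^-/\mathsf T^2.\tag{12}$$

For a finite set $V$ and real numbers $(\eta_v)_{v\in V}$, put

$$M_V=\sum_{|\mu|=|V|}\frac1{\prod_\square(\hbar h(\square))^2}\sum_{\iota:V\xrightarrow{\sim}\mu}\exp\Big(\hbar\sum_v\eta_v\,c(\iota v)\Big).$$

Define cumulants $C_B$ by $M_V=\sum_\pi\prod_{B\in\pi}\hbar^{-2}C_B$, where $\pi$ runs over the set partitions of $V$.

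Substitute $Y_j=\hbar^{-2}\sum_v\zeta_ve^{\hbar\eta_vj}$ in (12), with commuting $\zeta_v$ of square zero. The coefficient of $z^{|B|}\prod_{v\in B}\zeta_v$ in $\log\mathsf T$ is then $\hbar^{-2}C_B$. The shifts multiply $\zeta_v$ by $e^{\pm\hbar\eta_v}$. With $\varsigma(x)=2\hbar^{-1}\sinh(\hbar x/2)$, equation (12) becomes

$$|V|^2C_V=\sum_{v\in V}\ \sum_{\pi\text{ of }V\setminus\{v\}}\ \prod_{B\in\pi}\varsigma\Big(\sum_{u\in B}\eta_u\Big)^2C_B .\tag{13}$$

Every coefficient of $\varsigma(x)^2$, as a series in $\hbar^2$, is a positive multiple of an even power of $x$. By induction, $C_V$ is a power series in $\hbar^2$ whose coefficients are nonnegative polynomial functions of $\eta$. Keeping only the partition into singletons gives, for any $v\in V$, the coefficientwise bound

$$C_V\ \ge\ |V|^{-2}\prod_{u\ne v}\varsigma(\eta_u)^2.\tag{14}$$

*$N$ partitions.* Label the $k$ boxes of a configuration in all $k!$ ways. A box in $\lambda^i$ is said to have color $i$. By (1), the edge product in (2) splits into factors of two kinds.

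* A box of color $i$ has two *legs* for each $j\neq i$. A leg contributes $(a_i-a_j-\hbar c)^{-1}$ if $i<j$, and $(a_j-a_i+\hbar c)^{-1}$ if $j<i$.
* Two boxes of colors $i<j$ and contents $c,c'$ contribute the square of
$$\frac{\omega^2}{\omega^2-\hbar^2}=1+\int_0^\infty\hbar\sinh(\hbar x)\,e^{-\omega x}dx,\qquad\omega=a_i-a_j-\hbar(c-c').$$

Expand the factors of the second kind, and call each chosen integral a *link*. Write each leg as a Laplace integral too. Legs and links now carry variables $x_e\ge0$, and we orient them from the smaller color to the larger.

The contents enter only through $\exp(\hbar\sum_v\eta_vc_v)$, where $\eta_v$ is the outflow minus the inflow at the box $v$. Summing over the partitions gives one factor $M$ for each color, which we expand in cumulants.

The result is a sum over colorings, partitions $\pi$ of the labels into blocks of one color, and sets $\Gamma$ of links. Its weights are multiplicative over the connected components of the graph formed by blocks and links. By the exponential formula, the logarithm keeps only the connected graphs:

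$$\sum_g\hbar^{2g}\rho^g_k(\mathbf d)=\frac1{k!}\sum_{\rm connected}\hbar^{2(|\Gamma|-|\pi|+1)}\int\prod_{B\in\pi}C_B\prod_{e\in\Gamma}\frac{\sinh\hbar x_e}\hbar\ dx.\tag{15}$$

The integral is over flows of degree $\mathbf d$ on the legs and links. Connectedness gives $|\Gamma|\ge|\pi|-1$. All Taylor coefficients of the integrands are nonnegative, so $\rho_k^g\ge0$.

A term whose set of colors is $I$ is supported in $\mathcal C_I$, and it is continuous by Lemma A. Hence $\rho^g_k=0$ outside $\Omega_k$.

Conversely, let $\mathbf d\in\operatorname{int}\mathcal C_I$ with $|I|\le k$. Choose a coloring onto $I$, let $\pi$ be its color classes, and let $\Gamma$ be a spanning tree. There is a flow with all coordinates positive, so the polytope has full dimension.

If $u$ shares its color with another box, then $\eta_u$ is not constant on the polytope, because flow can be moved between their parallel legs. By (14), the constant term in $\hbar$ of the integrand is therefore positive almost everywhere. If $k\ge2$, the lower bound contains a factor $\varsigma^2$ or $\hbar^{-1}\sinh$. Then all the other even coefficients are positive almost everywhere as well. ∎

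### 5.3 The highest powers of $q$

From now on $k\ge2$ and $\mathbf d$ is $\epsilon$-generic. Given a support $I$, call $l\notin I$ a *source* if $\nu_l>0$ and a *sink* if $\nu_l<0$.

**Lemma 4.** *We have $\mathbf d\in\mathcal C_I$ if and only if the following hold:*

*(i) all $l<\min I$ are sources and all $l>\max I$ are sinks;*

*(ii) $\sum_{i<l<i'}(\nu_l)_-\le d_i$ for consecutive elements $i<i'$ of $I$.*

*Proof.* A vertex before $\min I$ has no incoming edge, and a vertex after $\max I$ has no outgoing edge. The sinks between $i$ and $i'$ can be fed only from vertices $\le i$. So the conditions are necessary.

Conversely, define a spanning tree $\mathcal T$. Join consecutive elements of $I$, join each source to the next element of $I$, and join each sink to the previous one. Put $|\nu_l|$ on the edge at a source or sink $l$. Put $d_i-\sum_{i<l<i'}(\nu_l)_-$ on the edge $i\to i'$. This is a flow of degree $\mathbf d$. ∎

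Denote this flow by $(\xi_t)_{t\in\mathcal T}$. We have $\xi_t=\sum_{j\in J}\nu_j$, where $J$ is the component of $\mathcal T\setminus t$ containing the tail of $t$. Genericity gives

$$\xi_t\ge\epsilon L.\tag{16}$$

In particular, the generic points of $\mathcal K_k$ lie in $\Omega_k$.

Call $\lambda$ *admissible* if $1\le|\lambda|\le k$ and $\mathbf d\in\mathcal C_{I(\lambda)}$. For such $\lambda$, with $I=I(\lambda)$, define the linear form

$$\gamma_\lambda(\mathbf d')=\sum_{i\in I}\Big((A_i-\tfrac12)d'_i+(B_i-\tfrac12)d'_{i-1}\Big)-\frac12\sum_{l\notin I}\operatorname{sgn}(\nu_l)\,(d'_l-d'_{l-1}).$$

For an edge $e:i\to j$ put $\delta_e=\gamma_\lambda(\alpha_e)-s_e$. Explicitly,

$$\delta_e=(A_i+B_j-1-s_e)+\sum_{l\in I,\ i<l<j}(A_l+B_l-1)+\mathbf 1_{i\text{ sink}}+\mathbf 1_{j\text{ source}}.\tag{17}$$

Thus $\delta_e\ge0$. Equality holds exactly for the two edges of largest weight over each edge of $\mathcal T$. Every flow of degree $\mathbf d'$ satisfies

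$$s\cdot x=\gamma_\lambda(\mathbf d')-\delta\cdot x.\tag{18}$$

A *splitting* of a marking is a configuration that has, for each peak $p$, a row of length $k_p'$ at $p$ and a column of length $k_p''$ at $p+1$, with $k'_p+k''_p=k_p$. All its other partitions are empty.

**Lemma 5.** *A marking exists if and only if $\mathbf d\in\mathcal K_k$. In that case the admissible configurations maximizing $\gamma_\lambda(\mathbf d)$ are the splittings of the optimal marking, and their linear form is (4). Every other admissible $\lambda$ has $\gamma_\lambda(\mathbf d)\le\gamma-\epsilon L$. Moreover, $\gamma\ge\epsilon L$.*

*Proof.* We have

$$\gamma_\lambda(\mathbf d)+\frac12\sum_j|\nu_j|=\sum_{i\in I}\big((A_i-1)d_i+(B_i-1)d_{i-1}+\max(d_{i-1},d_i)\big).\tag{19}$$

The $i$-th term is at most $|\lambda^i|\max(d_{i-1},d_i)$. Equality holds only for a row if $\nu_i>0$, and only for a column if $\nu_i<0$. A maximizer has these shapes. It also has $k$ boxes, since otherwise a row or column could be lengthened.

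If $i\in I$ and $\nu_i,\nu_{i+1}>0$, move the row at $i$ to $i+1$, appending it to any row already there. This preserves the conditions of Lemma 4 and increases (19). The mirror argument applies to columns. So in a maximizer, rows occur only at peaks $p$ and columns only at the vertices $p+1$.

For such configurations, the conditions of Lemma 4 are exactly those defining a marking, and (19) equals $\sum k_pd_p$. Their linear form is

$$\sum_pk_pd'_p-\frac12\sum_j\operatorname{sgn}(\nu_j)(d'_j-d'_{j-1}),$$

which agrees with (4).

The coefficients of $d_1,\dots,d_n$ on the right of (19) are integers between $0$ and $k$. Genericity therefore gives the gap.

Applying (18) to a configuration and to its transpose gives $|s\cdot x|\le\gamma$, so $\gamma\ge0$. Finally, $\gamma=\sum_l(\kappa_l-\kappa_{l+1})d_l$ and $\kappa_1\ne\kappa_N$. Genericity gives $\gamma\ge\epsilon L$. ∎

From here on, $\mathbf d\in\mathcal K_k$, and "splitting" refers to the optimal marking.

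**Lemma 6.** *Let $\tau$ be a word with $k$ boxes that is not a single splitting. Every flow of degree $\mathbf d$ on $E(\tau)$ has $s\cdot x\le\gamma-\epsilon L$.*

*Proof.* For words of length one, use (18) and Lemma 5.

For a longer word, let $\lambda^i$ be the hook whose first row and first column are the longest occurring at position $i$ in the word. This configuration $\lambda$ has support $I(\tau)$ and at most $k$ boxes. Each edge $i\to j$ of $E(\tau)$ has $s_e\le A_i+B_j-1$. So (17) and (18) apply to $E(\tau)$, with $\delta_e\ge0$.

If two supports in the word intersect, then $|\lambda|<k$, and Lemma 5 gives the claim.

Otherwise, some consecutive elements $i<i'$ of $I(\tau)$ belong to different members of the word. Every edge $i\to i'$ then has $s_e\le\max(A_i,B_{i'})-1$, so $\delta_e\ge1$. Let $t$ be the tree edge $i\to i'$. All edges of $E(\tau)$ between the two components of $\mathcal T\setminus t$ have $\delta_e\ge1$, and the net flow between these components is $\xi_t$. Hence $\delta\cdot x\ge\epsilon L$ by (16). ∎

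**Lemma 7.** *For every splitting $\lambda$,*

$$\gamma(\mathbf d-\mathbf b(\lambda))+f(\lambda)-\sum_\square h(\square)=G-1.$$

*The nonzero $\delta_e$, together with two copies of each hook length, form the multiset $\Delta$.*

*Proof.* The two partitions at a marked peak $p$ contribute

$$-k_p+\tfrac12\sigma_p(k_p''-k_p')(k_p-1)$$

to $f-\sum h$. Also $\mathbf b_{p+1}-\mathbf b_p=\sigma_p\alpha_{p,p+1}$ and $\gamma(\alpha_{p,p+1})=k_p-1$. Their total contribution to $-\gamma(\mathbf b(\lambda))+f-\sum h$ is therefore $-k_p\gamma(\mathbf b_p)-k_p-\sigma_p\binom{k_p}2$. This proves the first claim.

For the second, place a box of $\lambda^i$ at the position $x=\kappa_i-c(\square)$. The positions fill $\{0,\dots,k-1\}$ once, and boxes of earlier partitions have larger positions. A box of $\lambda^i$ has $x\ge\kappa_j$ for $j>i$ and $x\le\kappa_j$ for $j<i$.

Put $\beta=w-2+w^{-1}$. Since $\delta_e=\kappa_i-\kappa_j-s_e$, formula (1) gives

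$$\frac12\sum_ew^{\delta_e}=\sum_j\sum_{\square\notin\lambda^j}w^{|x-\kappa_j|}+\beta\sum w^{|x-x'|}.$$

The last sum is over unordered pairs of boxes in different partitions.

For $l$ consecutive positions, the sum over all unordered pairs satisfies $\beta\sum w^{|x-x'|}=l-1-lw+w^l$. Hence a row or column $\lambda^j$ of length $l$ satisfies

$$\sum_{\square\in\lambda^j}w^{h(\square)}=\sum_{\square\in\lambda^j}w^{|x-\kappa_j|}+\beta\sum_{\text{pairs in }\lambda^j}w^{|x-x'|}+l(w-1).$$

Adding these identities, and using the pair formula with $l=k$, we obtain

$$\frac12\sum_ew^{\delta_e}+\sum_\square w^{h(\square)}=\sum_{j=1}^N\sum_{x=0}^{k-1}w^{|x-\kappa_j|}+w^k-1=n+\frac12\sum_{\delta\in\Delta}w^\delta.\qquad∎$$

### 5.4 Proof of Theorem 2

By (5) and Lemma 5, $G=\gamma+O(1)\asymp L$.

*Step 1: bounded genus.* The $\epsilon$-generic points of $\mathcal K_k$ with $L=1$ form a compact subset of $\Omega_k$. For fixed $g$, Theorem 1 therefore gives $n^g_{k,\mathbf d}/r^{(g)}_k=1+O(1/L)$. The correction factor in (9) is also $1+O(1/L)$. We may thus assume $g\ge g_0$, for a constant $g_0\ge3$ to be chosen.

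*Step 2: expansion at $q=\infty$.* Write $\Pi(q)=\sum_jp_jq^j$ as a Laurent series in $q^{-1}$. The genus zero term of $\Pi$ contains only negative powers of $q$. The remaining terms form a Laurent polynomial invariant under $q\to q^{-1}$. Hence, for $g\ge2$,

$$\bar n^g=\sum_{j\ge1}p_jU_g(j),\qquad U_g(j)=\frac2{(2g-2)!}\prod_{l=0}^{g-2}(j^2-l^2).\tag{20}$$

Here $U_g(j)$ is the coefficient of $[1]^{2g-2}$ in $q^j+q^{-j}$. It has the generating function

$$\sum_jU_g(j)w^j=\frac{(1+w)w^{g-1}}{(1-w)^{2g-1}}.\tag{21}$$

By (18) and Lemma 7, a splitting contributes only powers $q^j$ with $j\le G-1$. All other terms of (11) contribute only powers with $j\le\gamma-\epsilon L+O(1)$. To see this, add a fixed flow of degree $\mathbf b(\tau)$ and apply Lemma 6. For a term with $l\ge2$, apply it to the word repeated $l$ times. It follows that $\bar n^g=0$ for $g>G$.

Expand each factor $[h]^{-2}=q^{-h}(1-q^{-h})^{-2}$, using two summation variables. The contribution of a word to $p_j$ then counts lattice points in a polytope with $2Nk$ variables and $n+1$ equations. Its dimension is $n+P-1$. Every column of the equations is repeated, and some hook length equals $1$, so Lemma A applies.

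Let $\Phi(j)$ be the sum of the volumes of these polytopes, with coefficients $c_\tau$ and with the bounded shifts of $\mathbf d$ and $j$ omitted. It is continuous and homogeneous of degree $n+P-1$ in $(\mathbf d,j)$, and it vanishes for $j>\gamma$. For $j=O(L)$ and $j'=j+O(1)$,

$$p_j=\Phi(j')+O(L^{n+P-2}).\tag{22}$$

The multiple cover terms are absorbed in the error.

Insert (22) in (20), scale $\mathbf d$ to infinity at fixed $g$, and compare with Theorem 1(a). This gives the exact identity

$$\rho^g_k(\mathbf d)=\frac2{(2g-2)!}\int_0^\gamma\Phi(j)\,j^{2g-2}\,dj\qquad(g\ge2).\tag{23}$$

*Step 3: the coefficients near the top.* Put

$$X=\sum_{\text{splittings}}\ \prod_{t\in\mathcal T}\xi_t,\qquad c_0=\frac X{\prod_{\delta\in\Delta}\delta},\qquad \sum_u\theta_uw^u=\frac{\Theta(w)}{(1-w)^P},$$

$$\psi(v)=\Phi(\gamma-v)-c_0\frac{v^{P-1}}{(P-1)!}.$$

By (16), $c_0\asymp L^n$. The number $\theta_u/\prod\delta$ counts the $\mathbf y\in\mathbf Z_{\ge0}^P$ with $\delta\cdot\mathbf y=u$. So Lemma A gives

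$$\theta_u=\frac{u^{P-1}}{(P-1)!}+O\big((1+u)^{P-2}\big).\tag{24}$$

We claim that, for integers $0\le u=O(L)$ and $v\in[u,u+1]$,

$$\psi(v)=O(L^{n-1}v^P),\qquad p_{G-1-u}=c_0\theta_u+\psi(v)+O\big(L^{n-1}(1+u)^{P-1}\big).\tag{25}$$

For $u>\epsilon L/2$ this follows from (22) and (24).

For $u\le\epsilon L/2$, only splittings contribute. For each of them, let $\mathbf y$ collect the $P$ variables with positive cost, namely the edges with $\delta_e>0$ and the hook variables. By Lemma 7 the power of $q$ is $G-1-\delta\cdot\mathbf y$, where $\delta$ runs over $\Delta$.

Given $\mathbf y$, the total flow on the two remaining edges over $t\in\mathcal T$ is $\xi_t-\ell_t(\mathbf y)+O(1)$. Here $\ell_t$ is a linear form with coefficients $0,\pm1$. This total is positive by (16), and it can be divided freely between the two edges. Consequently

$$p_{G-1-u}=\sum_{\text{splittings}}\ \sum_{\delta\cdot\mathbf y=u}\ \prod_t\big(\xi_t-\ell_t(\mathbf y)+O(1)\big),$$

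$$\Phi(\gamma-v)=\sum_{\text{splittings}}\ \int_{\delta\cdot\mathbf y=v}\ \prod_t\big(\xi_t-\ell_t(\mathbf y)\big).$$

The terms $\prod\xi_t$ give $c_0\theta_u$ and $c_0v^{P-1}/(P-1)!$ respectively. The $O(1)$ terms contribute $O(L^{n-1}(1+u)^{P-1})$. What remains is a sum of monomials in $\mathbf y$ of degrees $i\ge1$, with coefficients $O(L^{n-i})$. Their integrals add up to $\psi(v)$, and Lemma A applied to each monomial proves (25).

*Step 4: summation.* Let $g_0\le g\le G$, and put

$$\ell=\frac Lg,\qquad w_0=\frac{G-g}{G+g},\qquad\mathcal E=L^{n-1}\ell^P.$$

The number $\ell$ is bounded below. Define

$$W_u=\frac{U_g((G-1-u)_+)}{U_g(G-1)},\qquad\omega(v)=(1-v/\gamma)_+^{2g-2}.$$

Lemma B compares $W_u$ with $w_0^u$ and with $\omega(v)$. We use it together with $\sum_u(1+u)^ie^{-c_1u/\ell}=O(\ell^{i+1})$.

By (23),

$$\mathcal R:=\frac{(2g-2)!}{2\gamma^{2g-2}}\,\rho^g_k(\mathbf d)=c_0J_0+\Psi,\tag{26}$$

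where

$$J_0=\frac{\gamma^P(2g-2)!}{(2g+P-2)!}\asymp\ell^P,\qquad\Psi=\int_0^\gamma\psi\,\omega\,dv=O(\ell\,\mathcal E).$$

We have $c_0J_0\asymp L\mathcal E$ and $\ell=L/g$. Choosing $g_0$ large therefore ensures that

$$\mathcal R\asymp L\,\mathcal E.\tag{27}$$

Next average (25) over $v\in[u,u+1]$ and insert it in (20). The second estimate of Lemma B gives

$$\frac{\bar n^g}{U_g(G-1)}=c_0\sum_u\theta_uW_u+\Psi+O(\mathcal E).\tag{28}$$

Let $J_1=\sum_u\binom{u+P-1}uW_u$. By (24), $\theta_u-\binom{u+P-1}u=O((1+u)^{P-2})$. The first estimate of Lemma B then gives

$$\sum_u\theta_uW_u-J_1=\frac{\Theta(w_0)-1}{(1-w_0)^P}+O\Big(\frac{\ell^{P-1}}g\Big),\qquad J_1=\frac1{(1-w_0)^P}+O\Big(\frac{\ell^P}g\Big).$$

Since $\Theta(w_0)-1=O(1/\ell)$ and $g\ell=L$, we conclude that

$$c_0\sum_u\theta_uW_u=c_0\,\Theta(w_0)J_1+O(\mathcal E).\tag{29}$$

The sum $J_1$ can be evaluated exactly. By (21),

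$$U_g(G-1)\,J_1=\frac{(2G+P-2)\,(G+g+P-3)!}{(G-g)!\,(2g+P-2)!}.\tag{30}$$

Hence

$$\chi:=\Theta(w_0)\frac{J_1}{J_0}=\Theta(w_0)\,\frac{2G+P-2}{2G-2}\prod_{i=0}^{P-1}\frac{G+g-2+i}\gamma.$$

This number is bounded away from zero and equals $1+O(1/\ell)$. In particular, $\Psi=\chi\Psi+O(\mathcal E)$. Combining (26)–(29), we find

$$\frac{\bar n^g}{U_g(G-1)}=\chi\,\mathcal R+O(\mathcal E)=\chi\,\mathcal R\,\big(1+O(1/L)\big).$$

Substituting (30) and the value of $J_0$, and using $(2G+P-2)/2\gamma=1+O(1/L)$, gives (9). ∎

If we instead absorb $\Psi$ into the error in (28), we obtain a closed form for $g_0\le g\le G$:

$$|n^g_{k,\mathbf d}|=c_0\,(1+w_0)\,\Theta(w_0)\binom{G+g+P-2}{G-g}\big(1+O(1/g)\big).\tag{31}$$

### 5.5 Proof of Corollary 3

For $g>G$ the ratio is zero. For $g\le G$, formula (9) and $G=\gamma+O(1)$ give

$$\frac{n^g_{k,\mathbf d}}{r^{(g)}_k(\mathbf d)}=e^{O((g+1)/L)}\prod_{l=1}^{g-1}\Big(1-\frac{l^2}{G^2}\Big).$$

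If $g=O(G^{2/3})$, the logarithm of the right-hand side is $-g^3/3G^2+o(1)$. In general it is at most $-(g-1)^3/3G^2+O(1)$. ∎

## 6 Examples

**One peak.** This covers all generic directions for $n\le2$. If $p$ is the only peak, then $\gamma=(k-1)d_p$ and

$$G=(k-1)(d_p-1)-|\sigma_p|\binom k2.$$

This is the arithmetic genus of the class $(k,d_p)$ on the Hirzebruch surface $\mathbf F_{|\sigma_p|}$. The multiset $\Delta$ consists of two copies of $k$ and $2N$ copies of $\{1,\dots,k-1\}$. Summing over the $k+1$ splittings gives

$$X=\big((k+1)d_p-d_{p-1}-d_{p+1}\big)\prod_{j\ne p,p+1}|\nu_j|.$$

**Local $\mathbf F_0$ in base degree two.** Take $n=1$, $m=0$ and $k=2$. The coefficient of $z^2$ in (2) is

$$\frac{2a^2+\hbar^2}{\hbar^4a^2(a^2-\hbar^2)^2}.$$

It follows that $\rho^g_2=(3g+5)\,d^{2g+5}/(2g+5)!$, in agreement with [K1, Table 2]. Here $G=d-1$, $P=6$ and $\Theta(w_0)=(1+g/G)^2$. Theorem 2 becomes

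$$n^g_{2,d}=(-1)^{g-1}(3g+5)\binom{d+g+4}{2g+5}\big(1+O(1/d)\big),\qquad0\le g\le d-1.$$

For $d=5$ the main term compares with the known invariants [AMV] as follows.

| $g$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $n^g_{2,5}$ | −644 | 988 | −628 | 176 | −18 |
| main term | −630 | 960 | −605 | 168 | −17 |

**Two peaks.** Take $n=3$ and $d_1>d_3>d_2$. For $k=1$ there is no marking, and the invariants vanish. For $k\ge2$ the optimal marking is $k_1=k-1$, $k_3=1$. Then $\kappa=(k-1,1,0,0)$, and the maximal genus is $(k-2)d_1+d_2+O(1)$.

## 7 Conclusion

At fixed base degree and in generic directions, instanton counting determines the Gopakumar–Vafa invariants of the $A_n$-fibrations to leading order at every genus. The inverse Laplace transform alone suffices for $g=o(G^{2/3})$. Beyond that range it must be multiplied by the explicit factor in (9).

Two regimes are not covered. Near the excluded hyperplanes we have only the fixed genus result, and our estimates are not uniform in the base degree.

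## A Lattice Sums

The following is a form of the classical Lipschitz principle.

**Lemma A.** *Let $\mathsf A:\mathbf Z^E\to\mathbf Z^c$ be surjective, with every column occurring at least twice, and with no nonzero vector $x\ge0$ in its real kernel. Let $\mathsf p$ be a homogeneous polynomial, and put $D'=|E|-c+\deg\mathsf p$. Define*

$$V(b)=\int_{x\ge0,\ \mathsf Ax=b}\mathsf p,$$

*with the measure normalized by the lattice $\ker\mathsf A$. Then $V$ is continuous and homogeneous of degree $D'$. For integral $b'$ with $b'-b$ bounded,*

$$\sum_{x\in\mathbf Z^E_{\ge0},\ \mathsf Ax=b'}\mathsf p(x)=V(b)+O\big((1+|b|)^{D'-1}\big).$$

*Proof.* Use an integral right inverse of $\mathsf A$ to identify the fibers with $\ker\mathsf A\otimes\mathbf R$. Because the columns are repeated, no coordinate vanishes identically on this space. The domain is therefore a polytope of diameter $O(|b|)$, cut out by half-spaces with fixed nonzero normals and with positions linear in $b$.

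Moving $b$ by a bounded distance $\eta$ changes the domain only within slabs of volume $O(\eta(1+|b|)^{|E|-c-1})$. It changes the integrand by $O(\eta(1+|b|)^{\deg\mathsf p-1})$. This proves continuity and reduces the estimate to $b=b'$.

Now compare the sum and the integral on each fundamental cell of the lattice. There are $O((1+|b|)^{|E|-c-1})$ cells meeting the boundary. On each of the other cells, $\mathsf p$ varies by $O((1+|b|)^{\deg\mathsf p-1})$. ∎

## B Comparison of the Kernels

**Lemma B.** *Use the notation of Step 4, with $3\le g\le G$ and $v\in[u,u+1]$. There is a constant $c_1>0$ such that $W_u$, $w_0^u$ and $\omega(v)$ are at most $e^{-c_1u/\ell}$, and*

$$W_u=w_0^u+O\big(g^{-1}e^{-c_1u/\ell}\big),\qquad W_u=\omega(v)+O\big(\ell^{-1}e^{-c_1u/\ell}\big).$$

*Proof.* We have $W_u=\prod_{i<u}\beta_i$, where

$$\beta_i=\frac{G-2-i}{G-1-i}\cdot\frac{G-g-i}{G+g-3-i}\quad(i\le G-g),\qquad\beta_i=0\quad(i>G-g).$$

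Both $\beta_i$ and $w_0$ lie in $[0,1-g/G]$. This gives the exponential bounds for $W_u$ and $w_0^u$, and the bound for $\omega$ is immediate.

For $i\le G/2$ we have $\beta_i-w_0=O(1/L+gi/L^2)$. For $u\le G/2$, telescoping then gives

$$|W_u-w_0^u|=O\Big(\frac1g\Big(\frac u\ell+\frac{u^2}{\ell^2}\Big)e^{-gu/G}\Big).$$

For $u>G/2$, use $e^{-gu/G}\le e^{-g/4}e^{-gu/2G}$. This proves the first estimate, after decreasing $c_1$.

If $g\ge G/4$, then $\ell$ is bounded and the second estimate follows from the exponential bounds. Otherwise put $J=G-1$ and $j=(J-u)_+$, so that

$$W_u=\prod_{l=0}^{g-2}\Big(\frac{j^2-l^2}{J^2-l^2}\Big)_+ .$$

Each factor differs from $(1-v/\gamma)_+^2$ by $O(1/L+g^2u/L^3)$. Both quantities are at most $e^{-2u/\max(J,\gamma)}$. Telescoping over the $g-1$ factors gives

$$W_u-\omega(v)=O\big((\ell^{-1}+u\ell^{-3})\,e^{-2(g-2)u/\max(J,\gamma)}\big),$$

which implies the second estimate. ∎
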